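\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\dx{\,dx}
\newcommand\ee{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniqueness and non--uniqueness of ground states\\ on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We address the uniqueness of ground states of semilinear Dirichlet problems on bounded convex domains. We first show that, in the plane and for an arbitrary convex nonlinearity, a positive solution of Morse index at most one is determined by its potential energy. We deduce that on every planar convex domain NLS ground states, of prescribed frequency or of prescribed mass, are unique outside an at most countable set of parameters. The same holds for Moser--Trudinger extremals and for the variational solutions of the plasma problem. In higher dimension we obtain a similar result for the Lane--Emden equation on symmetric convex bodies of revolution. Finally we prove that for the superlinear plasma problem exceptional parameters do exist on every sufficiently elongated convex domain, so that convexity alone does not imply uniqueness.
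\end{abstract}

\section{Introduction}

Our subject is the uniqueness of ground states on a bounded convex domain $\Omega\subset\R^N$, mainly for $N=2$. The model problem is the stationary NLS equation
\begin{equation}\label{nls}
-\Delta u+\lambda u=u^{p-1},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with $p>2$. It has two kinds of ground states. One may fix the frequency $\lambda$ and look for solutions of least action. Or one may minimize the energy
\[
E(u)=\frac12\int_\Omega|\nabla u|^2\dx-\frac1p\int_\Omega|u|^p\dx
\]
among functions of mass $\|u\|_2^2=\mu$, and then $\lambda$ is an unknown Lagrange multiplier.

Uniqueness fails on dumbbell--shaped domains, and it has been expected since the works of Kawohl \cite{Ka} and Dancer \cite{Da} that convexity restores it. On the ball this is known, by ODE methods (see \cite{Kw,KL}, and \cite{NTV} for prescribed mass). For $\lambda=0$, Lin \cite{Lin} proved uniqueness of the least action solution on planar convex domains. Still for $\lambda=0$, uniqueness of all positive solutions was obtained for planar domains with two axes of symmetry \cite{Da,DGP} and for planar convex domains and large $p$ \cite{DGIP}. The results we know for $N\ge3$ are perturbative, in the domain or in the exponent (see e.g. \cite{Zou,Gro}).

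Much less is known when $\lambda\ne0$. Already the square, with $p=3$ and $\lambda\le0$, required a computer--assisted proof \cite{MPPR}. For prescribed mass, the approach of \cite{HS} goes through uniqueness at fixed frequency, while under Neumann conditions uniqueness can fail on every polygon \cite{DSTe}. To our knowledge, no result covers general convex domains away from asymptotic regimes.

There are two obstacles. Lin's proof rests on nondegeneracy, which he derives from the homogeneity of the pure power. When $\lambda\ne0$ his identity acquires a term of unknown sign. Moreover, two ground states of the same mass need not have the same multiplier.

We get around both with an idea that Dovetta, Serra and Tilli \cite{DST} used on metric graphs. The ground state level is concave in the parameter, hence differentiable off a countable set. Where it is differentiable, all ground states share the multiplier and every term of the energy. On two particular graphs, they then use conservation of the mechanical energy to show that the Cauchy data of two ground states agree. They note that the first step applies to Euclidean domains (see also \cite{DST2}). The second step, however, is an ODE argument, and our contribution is a substitute for it.

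The substitute is Theorem \ref{thm1}. The Pohozaev identities give three linear conditions on the difference of the squared normal derivatives of two solutions. A count of nodal domains shows that this difference changes sign at most twice. On a convex curve the two facts force it to vanish on an arc, and unique continuation concludes. Neither nondegeneracy nor a continuation argument is needed, and the nonlinearity only has to be convex. The use of the dilation centred where two tangent lines meet comes from \cite{Lin}, where it is applied to the linearized equation. The use of convexity to turn a nodal domain of a difference of solutions into a test function comes from Pacella \cite{Pa}, who compares a solution with its reflections. A related combination of generic equality of multipliers and Pohozaev identities was used by Chanillo and Kenig \cite{CK} for the composite membrane.

We apply this to NLS ground states (Theorem \ref{thm2}), to Moser--Trudinger extremals (Theorem \ref{thm3}) and, with a modification, to the Lane--Emden equation in dimension $N\ge3$ (Theorem \ref{thm4}). In each case we get uniqueness for all but countably many values of a parameter. We do not prove that the exceptional sets in these three theorems are empty, and we say nothing about solutions of higher Morse index.

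For the plasma problem of Temam \cite{Te} and Berestycki and Brezis \cite{BB} we can go further. Here uniqueness is known for small values of the parameter \cite{Te,BJ}, and Schaeffer's counterexample \cite{Sch} uses a nonconvex domain. As far as we know, it was open whether convexity forces uniqueness of the variational solutions. For superlinear nonlinearities we answer this question: uniqueness holds off a countable set (Theorem \ref{thm5}), and that set is nonempty on every sufficiently elongated convex domain (Theorem \ref{thm6}).
\medskip

The paper is organized as follows. Section \ref{state} contains the setting and the statements. In Section \ref{diff} we study the difference of two solutions, and in Section \ref{rigid} we prove Theorem \ref{thm1}. The uniqueness results are proved in Section \ref{uni} and the non--uniqueness result in Section \ref{nonuni}. A lemma on convex curves is deferred to the Appendix.

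\section{Notation, setting and main results}\label{state}

Throughout, $\Omega\subset\R^N$ is bounded, open and convex, with $0\in\Omega$. No smoothness is assumed unless stated. We write $\nu$ for the outer unit normal, defined a.e. on $\partial\Omega$, and $\lambda_1$ for the first Dirichlet eigenvalue. The inverse of the Dirichlet Laplacian is denoted by $G$.

Let $f:\R\to\R$ be convex, let $f'$ be its left derivative and let $F(s)=\int_0^sf$. By a \emph{solution} of
\begin{equation}\label{eq}
-\Delta u=f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
we mean a weak solution in $H^1_0(\Omega)\cap L^\infty(\Omega)$. Solutions belong to $C^1(\Omega)\cap C(\overline\Omega)$. Since $\Omega$ is convex they also belong to $H^2(\Omega)$ \cite[Theorem 3.2.1.2]{Gr}. Hence $\nabla u$ has a trace in $L^2(\partial\Omega)$, of the form $u_\nu\nu$.

\begin{definition}
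A solution $u$ has \emph{index at most one} if the second Dirichlet eigenvalue of $-\Delta-f'(u)$ is nonnegative.
\end{definition}

By the min--max principle, this is the case if the form
\[
Q_u(\varphi)=\int_\Omega|\nabla\varphi|^2-f'(u)\varphi^2\dx
\]
is nonnegative on a subspace of $H^1_0(\Omega)$ of codimension one. Our first result underlies all the others.

\begin{theorem}\label{thm1}
Let $N=2$, let $f$ be convex, and let $u,v$ be solutions of \eqref{eq} of index at most one. If
\[
\int_\Omega F(u)\dx=\int_\Omega F(v)\dx,
\]
then $u=v$.
\end{theorem}

\begin{remark}
If $R$ is an isometry of $\Omega$, the theorem applies to $u$ and $u\circ R$. So every solution of index at most one has all the symmetries of $\Omega$. This covers symmetries not generated by reflections, such as the central symmetry of a parallelogram, and it holds for every value of the parameters below.
\end{remark}

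We turn to \eqref{nls}. For $\lambda>-\lambda_1$ set
\begin{equation}\label{sigma}
\sigma(\lambda)=\min\left\{\|\nabla\varphi\|_2^2+\lambda\|\varphi\|_2^2\;:\;\varphi\in H^1_0(\Omega),\ \|\varphi\|_p=1\right\}.
\end{equation}
A \emph{ground state of frequency $\lambda$} is a function $u=\sigma(\lambda)^{1/(p-2)}\varphi$, with $\varphi$ a positive minimizer. These are exactly the least action solutions of \eqref{nls}.

For $N=2$ and $p\le4$, a \emph{ground state of mass $\mu$} is a positive minimizer for
\[
\ee(\mu)=\inf\left\{E(u)\;:\;u\in H^1_0(\Omega),\ \|u\|_2^2=\mu\right\}.
\]
By the Gagliardo--Nirenberg inequality it exists for every $\mu\in(0,\mu_*)$. Here $\mu_*=+\infty$ if $p<4$, while for $p=4$ it is the mass of the soliton in $\R^2$. In both problems every minimizer is a constant multiple of a positive one, so uniqueness always refers to positive minimizers.

\begin{theorem}\label{thm2}
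Let $N=2$ and $p>2$.
\begin{itemize}
\item[i)] For all but at most countably many $\lambda>-\lambda_1$, the ground state of frequency $\lambda$ is unique. For every $\lambda$, distinct ground states have distinct masses.
\item[ii)] Let $p\le4$. For all but at most countably many $\mu\in(0,\mu_*)$, the ground state of mass $\mu$ is unique. For every $\mu$, distinct ground states have distinct multipliers.
\item[iii)] If $\partial\Omega$ is of class $C^2$, the exceptional values in i) and ii) have no accumulation point in $(-\lambda_1,+\infty)$ and in $(0,\mu_*)$, respectively.
\end{itemize}
\end{theorem}

\begin{remark}
For $\lambda=0$ the integral of $F(u)$ does not involve the mass. Thus $\lambda=0$ is never exceptional, and Theorem \ref{thm1} contains Lin's theorem.
\end{remark}

The next result concerns the supremum
\begin{equation}\label{MT}
\sup\left\{\int_\Omega e^{\alpha u^2}\dx\;:\;u\in H^1_0(\Omega),\ \|\nabla u\|_2=1\right\}.
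\end{equation}
For $N=2$ it is finite when $\alpha\le4\pi$ \cite{Mo}, and therefore attained when $\alpha<4\pi$.

\begin{theorem}\label{thm3}
Let $N=2$. For all but at most countably many $\alpha\in(0,4\pi)$, problem \eqref{MT} has a unique positive maximizer.
\end{theorem}

For $N\ge3$ we write $x=(y,z)\in\R^{N-1}\times\R$. We call $\Omega$ a \emph{symmetric body of revolution} if it is invariant under the rotations of $y$ and under $z\mapsto-z$. Spheroids, cylinders and double cones are examples. We set $\Omega_t=\{(y,tz):(y,z)\in\Omega\}$.

\begin{theorem}\label{thm4}
Let $N\ge3$ and $2<p<2N/(N-2)$, and let $\Omega$ be a convex symmetric body of revolution. For all but at most countably many $t>0$, the equation $-\Delta u=u^{p-1}$ has a unique positive least action solution in $H^1_0(\Omega_t)$.
\end{theorem}

We finally come to the plasma problem, in the variational form of \cite{BB}. Let $N=2$, $m\ge1$ and $q=1+1/m$. For $\kappa\ge0$ consider
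\begin{equation}\label{plasma}
\min\left\{\frac1qA(\rho)-\frac\kappa2B(\rho)\;:\;\rho\in L^q(\Omega),\ \rho\ge0,\ \int_\Omega\rho\dx=1\right\},
\end{equation}
where
\[
A(\rho)=\int_\Omega\rho^q\dx,\qquad B(\rho)=\int_\Omega\rho\,G\rho\dx.
\]
Every minimizer satisfies, for some multiplier $\gamma\in\R$,
\begin{equation}\label{EL}
\rho^{1/m}=(\kappa G\rho+\gamma)_+.
\end{equation}
For $m=1$ this is Temam's problem. For $m>1$ and $\kappa>0$, the function $U=\kappa^{1/(m-1)}(\kappa G\rho+\gamma)$ solves $-\Delta U=U_+^m$, is constant on $\partial\Omega$, and has total current $\int_\Omega U_+^m\dx=\kappa^{m/(m-1)}$.

\begin{theorem}\label{thm5}
Let $N=2$ and $m\ge1$. For all but at most countably many $\kappa>0$, problem \eqref{plasma} has a unique minimizer.
\end{theorem}

The last result shows that the exceptional set cannot be dispensed with.

\begin{theorem}\label{thm6}
For every $m>1$ there is $K>0$ with the following property. Let $\Omega$ be a planar convex domain of inradius $r$, with $|\Omega|\ge Kr^2$. Then for some $\kappa>0$ problem \eqref{plasma} has two minimizers with different multipliers $\gamma$.
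\end{theorem}

\section{The difference of two solutions}\label{diff}

In this Section $N\ge2$ is arbitrary, and $u\ne v$ are solutions of \eqref{eq} of index at most one. We set
\[
w=u-v\quad\text{in }\Omega,\qquad g=u_\nu^2-v_\nu^2\quad\text{on }\partial\Omega.
\]
Since $f$ is locally Lipschitz, $-\Delta w=cw$ for some $c\in L^\infty(\Omega)$. We use the classical unique continuation principle: an $H^2_{loc}$ function that satisfies $|\Delta\varphi|\le C|\varphi|$ in a connected open set, and vanishes on a ball, vanishes identically.

\begin{lemma}\label{nodal}
Each of the sets $\{w>0\}$ and $\{w<0\}$ is connected or empty.
\end{lemma}

\begin{proof}
Exchanging $u$ and $v$, it suffices to treat $\{w>0\}$. If $w\ge0$, the strong maximum principle gives $w>0$ in $\Omega$. So we may assume that $\{w<0\}$ is not empty.

Suppose that $D_1\ne D_2$ are components of $\{w>0\}$. The functions $w_i=w\chi_{D_i}$ belong to $H^1_0(\Omega)$, with $\nabla w_i=\chi_{D_i}\nabla w$ (see \cite{MP}). Testing the equation for $w$ with $w_i$ and using the convexity of $f$, we find
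\[
Q_u(w_i)=\int_{D_i}\big(f(u)-f(v)-f'(u)(u-v)\big)\,w\dx\le0.
\]
As $D_1$ and $D_2$ are disjoint, $Q_u\le0$ on the two--dimensional span of $w_1$ and $w_2$.

Choose $\varphi\ne0$ in this span, orthogonal in $L^2$ to the first eigenfunction of $-\Delta-f'(u)$. The second eigenvalue is nonnegative and $Q_u(\varphi)\le0$. Hence that eigenvalue is zero and $-\Delta\varphi=f'(u)\varphi$. But $\varphi$ vanishes on the open set $\{w<0\}$, so $\varphi\equiv0$ by unique continuation, a contradiction.
\end{proof}

To transfer this information to the boundary, we introduce the disjoint sets
\[
S_\pm=\left\{x\in\partial\Omega\;:\;\pm w(tx)>0\text{ for all $t<1$ close enough to }1\right\}.
\]

\begin{lemma}\label{bdry}
\begin{itemize}
\item[i)] Up to null sets, $\{g>0\}\subset S_+$ and $\{g<0\}\subset S_-$.
\item[ii)] There is no nonempty relatively open subset of $\partial\Omega$ on which $g=0$ a.e.
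\end{itemize}
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto tx$ is bi--Lipschitz on $(\frac12,1)\times\partial\Omega$, and $u,\nabla u\in H^1(\Omega)$. So for a.e. $x\in\partial\Omega$ both $u(tx)$ and $\nabla u(tx)$ converge, as $t\to1^-$, to their traces at $x$. Consequently
\[
u(tx)=-(1-t)(x\cdot\nu)\,u_\nu(x)+o(1-t),
\]
and likewise for $v$. Since $x\cdot\nu>0$ and $u,v>0$, we have $u_\nu,v_\nu\le0$. Thus $g$ has the same sign as $-w_\nu$, and vanishes exactly where $w_\nu$ does. Subtracting the two expansions proves i).

Suppose now that $g=0$ a.e. on $\partial\Omega\cap D$, where $D$ is a ball centred on $\partial\Omega$. Then the traces of $w$ and $\nabla w$ vanish there. The extension of $w$ by zero thus belongs to $H^2_{loc}(\Omega\cup D)$ and satisfies $|\Delta w|\le C|w|$. It vanishes on $D\setminus\overline\Omega$, so $w\equiv0$, contrary to $u\ne v$.
\end{proof}

The role of the conservation law in \cite{DST} is played by the Rellich--Pohozaev identity.

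\begin{lemma}\label{poho}
Let $X(x)=Mx+b$, with $M$ a symmetric matrix and $b\in\R^N$. Every solution $u$ of \eqref{eq} satisfies
\begin{equation}\label{RP}
\frac12\int_{\partial\Omega}(X\cdot\nu)\,u_\nu^2=\int_\Omega M\nabla u\cdot\nabla u+(\operatorname{tr}M)\Big(F(u)-\frac12|\nabla u|^2\Big)\dx.
\end{equation}
\end{lemma}

\begin{proof}
The field $(X\cdot\nabla u)\nabla u+\big(F(u)-\frac12|\nabla u|^2\big)X$ belongs to $W^{1,1}(\Omega)$. By \eqref{eq}, its divergence is the integrand on the right. On $\partial\Omega$ we have $F(u)=0$ and $\nabla u=u_\nu\nu$, so its normal component is $\frac12(X\cdot\nu)u_\nu^2$. The divergence theorem on Lipschitz domains gives \eqref{RP}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{rigid}

We give the planar argument first, and then the variant needed for bodies of revolution.

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that $u\ne v$, and let $x(\theta)$ be the point of $\partial\Omega$ with polar angle $\theta$.

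There are no four points $x_1,x_2,x_3,x_4$, in cyclic order on $\partial\Omega$, with $x_1,x_3\in S_+$ and $x_2,x_4\in S_-$. Indeed, by Lemma \ref{nodal} and the definition of $S_\pm$, we could join $x_1$ to $x_3$ by an arc lying in $\{w>0\}$ except for its endpoints. In the same way we could join $x_2$ to $x_4$ in $\{w<0\}$. The two arcs would be disjoint and have interlaced endpoints, which the Jordan curve theorem forbids.

It follows that there are $\theta_1\le\theta_2\le\theta_1+2\pi$ such that
\begin{equation}\label{signs}
g(x(\theta))\ge0\ \text{ a.e. in }(\theta_1,\theta_2),\qquad g(x(\theta))\le0\ \text{ a.e. in }(\theta_2,\theta_1+2\pi).
\end{equation}
If $S_+$ or $S_-$ is empty, this is clear from Lemma \ref{bdry}. Otherwise take $x(\theta_0)\in S_-$, and let $\theta_1$ and $\theta_2$ be the infimum and the supremum of the angles $\theta\in(\theta_0,\theta_0+2\pi)$ with $x(\theta)\in S_+$. By the previous paragraph, no angle in $(\theta_1,\theta_2)$ corresponds to a point of $S_-$. By construction, no angle in $(\theta_2,\theta_1+2\pi)$ corresponds to a point of $S_+$. Lemma \ref{bdry} then gives \eqref{signs}.

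By Lemma \ref{field} in the Appendix there is a field $X(x)=cx+b$ such that $(X\cdot\nu)g\ge0$ a.e. on $\partial\Omega$, and $X\cdot\nu\ne0$ a.e. on some open arc. For $N=2$ and $M=cI$ the gradient terms in \eqref{RP} cancel. Hence
\[
\int_{\partial\Omega}(X\cdot\nu)\,g=4c\int_\Omega F(u)-F(v)\dx=0.
\]
So $g=0$ a.e. on that arc, which contradicts Lemma \ref{bdry}.
\end{proof}

\begin{lemma}\label{revol}
Let $N\ge3$ and let $\Omega$ be a convex symmetric body of revolution. Let $u,v$ be solutions of \eqref{eq} of index at most one. If each of the integrals
\[
\int_\Omega F(u)\dx,\qquad\int_\Omega|\nabla_yu|^2\dx,\qquad\int_\Omega u_z^2\dx
\]
equals the corresponding one for $v$, then $u=v$.
\end{lemma}

\begin{proof}
We recall the symmetry theorem of \cite{BN}. If a bounded domain is symmetric about a hyperplane and convex in the orthogonal direction, then every positive solution of \eqref{eq} with Lipschitz $f$ is symmetric about that hyperplane. Therefore $u$ and $v$ depend only on $r=|y|$ and $|z|$.

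Assume that $u\ne v$. The sets $S_\pm$ have the symmetries of $\Omega$. We regard them as sets of angles $\theta\in(-\frac\pi2,\frac\pi2)$, where $\tan\theta=z/r$. The map $(y,z)\mapsto(|y|,z)$ sends paths in $\{\pm w>0\}$ to paths in a meridian section of $\Omega$ on which $w$ has the same sign. So, as in the preceding proof, no four increasing angles lie alternately in $S_+$ and $S_-$.

If three angles $0<\theta_1<\theta_2<\theta_3$ alternated, so would $-\theta_2,\theta_1,\theta_2,\theta_3$. Hence, exchanging $u$ and $v$ if necessary, there is $\theta_0\in[0,\frac\pi2]$ such that $g\ge0$ a.e. for $|\theta|<\theta_0$ and $g\le0$ a.e. for $|\theta|>\theta_0$.

For $\theta\in(0,\frac\pi2)$, write the normal in the meridian plane as $(\nu_r,\nu_z)=(\cos\beta,\sin\beta)$. By convexity and symmetry, $\beta=\beta(\theta)$ is nondecreasing with values in $[0,\frac\pi2]$. Since $0\in\Omega$, we have $\beta(0^+)<\frac\pi2$ and $\beta(\frac\pi2^-)>0$. Consequently
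\[
s(\theta):=\frac{z\nu_z}{x\cdot\nu}=\frac{\sin\theta\sin\beta}{\cos\theta\cos\beta+\sin\theta\sin\beta}
\]
is nondecreasing, with limits $0$ and $1$ at the two ends of $(0,\frac\pi2)$.

Choose $s_0\in[0,1]$ with $s\le s_0$ on $(0,\theta_0)$ and $s\ge s_0$ on $(\theta_0,\frac\pi2)$, and set $X(x)=s_0x-(0,z)$. Then
\[
(X\cdot\nu)\,g=(x\cdot\nu)\big(s_0-s(|\theta|)\big)\,g\ge0\qquad\text{a.e. on }\partial\Omega.
\]
By \eqref{RP} and the assumptions, this function has zero integral. As $s\ne s_0$ on an interval of angles, $g$ vanishes a.e. on an open subset of $\partial\Omega$. This contradicts Lemma \ref{bdry}.
\end{proof}

\section{Uniqueness: proof of Theorems \ref{thm2}, \ref{thm3}, \ref{thm4} and \ref{thm5}}\label{uni}

The equalities required in Section \ref{rigid} come from the following elementary form of the argument in \cite{DST}.

\begin{lemma}\label{level}
Let $\mathcal X$ be a set, $T$ an open interval and $\Phi:T\times\mathcal X\to\R$. Assume that $\Phi(\cdot,\xi)$ is concave and differentiable for every $\xi$, and that $e(t)=\inf_\xi\Phi(t,\xi)$ is finite on $T$. Then $e$ is differentiable outside an at most countable set. Wherever it is differentiable, $\partial_t\Phi(t,\xi)=e'(t)$ for every minimizer $\xi$ of $\Phi(t,\cdot)$.
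\end{lemma}

\begin{proof}
The function $e$ is concave, which gives the first claim. For the second, note that $\Phi(\cdot,\xi)-e$ is nonnegative and vanishes at $t$.
\end{proof}

\subsection{NLS ground states}

Ground states of both kinds are bounded, by the usual bootstrap. They solve \eqref{eq} with the convex function $f(s)=s_+^{p-1}-\lambda s$, and
\begin{equation}\label{Fnls}
\int_\Omega F(u)\dx=\frac1p\|u\|_p^p-\frac\lambda2\|u\|_2^2.
\end{equation}
The second order condition for a constrained minimum says that $Q_u\ge0$ on the tangent space to the constraint. This space is $\{\int_\Omega u^{p-1}\varphi\dx=0\}$ for prescribed frequency and $\{\int_\Omega u\varphi\dx=0\}$ for prescribed mass. So ground states have index at most one.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{i)} All ground states of frequency $\lambda$ have $\|u\|_p^p=\sigma(\lambda)^{p/(p-2)}$. By \eqref{Fnls} and Theorem \ref{thm1}, two of them with the same mass coincide. By Lemma \ref{level} applied to \eqref{sigma}, all of them have the same mass whenever $\sigma$ is differentiable at $\lambda$.
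\medskip

\noindent\emph{ii)} A ground state of mass $\mu$ with multiplier $\lambda$ satisfies
\[
\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p=\ee(\mu),\qquad\|u\|_p^p-\|\nabla u\|_2^2=\lambda\mu.
\]
Thus, for given $\mu$, each of $\lambda$ and $\|u\|_p$ determines the other. By \eqref{Fnls} and Theorem \ref{thm1}, two ground states with the same multiplier coincide. Next, with $t=\mu^{(p-2)/2}$,
\[
\frac{\ee(\mu)}\mu=\inf_{\|\varphi\|_2=1}\Big(\frac12\|\nabla\varphi\|_2^2-\frac tp\|\varphi\|_p^p\Big).
\]
By Lemma \ref{level}, $\ee$ is differentiable off a countable set, and where it is differentiable all ground states have the same $L^p$ norm. They then have the same multiplier and coincide.
\medskip

\noindent\emph{iii)} It suffices to show that $\sigma$ and $\ee$ are differentiable at all but finitely many points of any compact interval $I$ in their domains. Let $Y=\{u\in C^1(\overline\Omega):u=0\text{ on }\partial\Omega\}$. Let $P\subset Y$ be the open cone of functions that are positive in $\Omega$ and have $u_\nu<0$ on $\partial\Omega$.

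For $u_0\in P$ the map $h\mapsto h/u_0$ is bounded from $Y$ to $L^\infty(\Omega)$. Expanding $u_0^{p-1}(1+h/u_0)^{p-1}$, we see that $u\mapsto u^{p-1}$ is real analytic from $P$ to $L^\infty(\Omega)$. Likewise the integrals appearing in $E$ and in \eqref{sigma} are analytic on $P$. Since $G:L^\infty(\Omega)\to Y$ is compact, the map
\[
\Psi(\lambda,u)=u-G(u^{p-1}-\lambda u)
\]
is analytic on $\R\times P$, and $D_u\Psi$ is Fredholm. By the Lyapunov--Schmidt reduction, each point of $\Psi^{-1}(0)$ has a neighbourhood in $\Psi^{-1}(0)$ which is the image, under an analytic map, of a compact semianalytic subset of some $\R^k$.

Consider the pairs $(\lambda,u)$ with $u$ a ground state of mass $\mu\in I$. They are bounded in $\R\times H^1_0(\Omega)$, by the Gagliardo--Nirenberg inequality. By elliptic regularity, the continuity of $\ee$ and Hopf's lemma, they form a compact subset of $\R\times P$. Cover it by finitely many neighbourhoods as above. The image of their union under $(\lambda,u)\mapsto(\|u\|_2^2,E(u))$ is a compact subanalytic set $\Sigma\subset\R^2$, and
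\[
\ee(\mu)=\min\{\eta:(\mu,\eta)\in\Sigma\}\qquad\text{for }\mu\in I.
\]
So $\ee$ has a compact subanalytic graph over $I$. Such a function is of class $C^1$ outside a finite set, by the monotonicity theorem for o--minimal structures \cite{DM}. For $\sigma$ one argues in the same way, with the map $(\lambda,u)\mapsto\big(\lambda,(\|\nabla u\|_2^2+\lambda\|u\|_2^2)/\|u\|_p^2\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Stretching the variable $z$, we identify the least action solutions on $\Omega_t$, up to a factor depending only on $t$, with the positive minimizers of
\[
\|\nabla_y\varphi\|_2^2+t^{-2}\|\varphi_z\|_2^2,\qquad\varphi\in H^1_0(\Omega),\quad\|\varphi\|_p=1.
\]
Apply Lemma \ref{level} in the variable $t^{-2}$. For all but countably many $t$, the minimizers share the value of $\|\varphi_z\|_2$, and hence that of $\|\nabla_y\varphi\|_2$. The corresponding solutions on $\Omega_t$ are bounded and have index at most one, as above. They also share the three integrals in Lemma \ref{revol}, so they coincide.
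\end{proof}

\subsection{Moser--Trudinger extremals}

\begin{proof}[Proof of Theorem \ref{thm3}]
A positive maximizer $u$ solves \eqref{eq} with the convex function
\[
f(s)=\ell\,s\,e^{\alpha s_+^2},\qquad\text{where}\quad\frac1\ell=\int_\Omega u^2e^{\alpha u^2}\dx.
\]
It is bounded, because $e^{cu^2}$ is integrable for every $c>0$. The functional in \eqref{MT} is of class $C^2$ on $H^1_0(\Omega)$, and the second order condition reads $Q_u(\varphi)\ge0$ whenever $\int_\Omega\nabla u\cdot\nabla\varphi\dx=0$. So $u$ has index at most one.

Apply Lemma \ref{level} to $\Phi(\alpha,u)=-\int_\Omega e^{\alpha u^2}\dx$. For all but countably many $\alpha$, the number $\ell$ is the same for all maximizers. They then solve the same equation, and they have the same value of
\[
\int_\Omega F(u)\dx=\frac\ell{2\alpha}\int_\Omega\big(e^{\alpha u^2}-1\big)\dx.
\]
Theorem \ref{thm1} concludes the proof.
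\end{proof}

\subsection{The plasma problem}

We first record the existence and compactness properties of minimizers.

\begin{lemma}\label{comp}
Problem \eqref{plasma} has a minimizer for every $\kappa\ge0$. If $\kappa_n\to\kappa$ and $\rho_n$ is a minimizer for $\kappa_n$, then along a subsequence $B(\rho_n)\to B(\rho)$, where $\rho$ is a minimizer for $\kappa$.
\end{lemma}

\begin{proof}
The Green function is bounded by $C(1+|\log|x-x'||)$, so $\|G\rho\|_\infty\le C\|\rho\|_q$. Hence $B(\rho)\le C\|\rho\|_q$ for admissible $\rho$. As $q>1$, the functional is coercive in $L^q(\Omega)$, locally uniformly in $\kappa$. Moreover $A$ is weakly lower semicontinuous. The functional $B$ is weakly continuous, because $H^1_0(\Omega)$ embeds compactly in $L^{m+1}(\Omega)$, the dual of $L^q(\Omega)$. Both claims follow by taking weak limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $\rho$ be a minimizer. By \eqref{EL}, the bounded function $u=\kappa G\rho$ solves \eqref{eq} with the convex function $f(s)=\kappa(s+\gamma)_+^m$. We have $f'(u)=\kappa a$, where $a=m\rho^{1-1/m}$ on $\{\rho>0\}$ and $a=0$ elsewhere.

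We check that $u$ has index at most one. Let $\psi$ be bounded, vanish outside $\{\rho\ge\delta\}$ for some $\delta>0$, and satisfy $\int_\Omega a\psi\dx=0$. Then $\rho+\varepsilon a\psi$ is admissible for small $|\varepsilon|$, and the second variation gives
\[
\kappa B(a\psi)\le\int_\Omega a\psi^2\dx.
\]
Since $a$ is bounded, this extends by density in $L^2(a\dx)$ to every $\psi\in L^2(\Omega)$ with $\int_\Omega a\psi\dx=0$. If $\varphi\in H^1_0(\Omega)$ satisfies this constraint, then
\[
\Big(\int_\Omega a\varphi^2\dx\Big)^2=\Big(\int_\Omega\nabla G(a\varphi)\cdot\nabla\varphi\dx\Big)^2\le B(a\varphi)\,\|\nabla\varphi\|_2^2\le\frac1\kappa\|\nabla\varphi\|_2^2\int_\Omega a\varphi^2\dx.
\]
Hence $Q_u(\varphi)\ge0$, as required.

By Lemma \ref{level}, for all but countably many $\kappa$ the minimizers have the same value of $B$, and therefore of $A$. Multiplying \eqref{EL} by $\rho$ and integrating, we obtain
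\begin{equation}\label{gamma}
\gamma=A(\rho)-\kappa B(\rho).
\end{equation}
So they also have the same $\gamma$, and the functions $u$ solve the same equation. Finally
\[
\int_\Omega F(u)\dx=\frac\kappa{m+1}\big(A(\rho)-\gamma_+^{m+1}|\Omega|\big)
\]
is the same for all of them. By Theorem \ref{thm1} there is only one $u$, hence only one $\rho$.
\end{proof}

\section{Non--uniqueness: proof of Theorem \ref{thm6}}\label{nonuni}

As in the counterexamples of \cite{DST,DSTe}, we look for a parameter at which the multiplier jumps. Here a density spread over the whole domain competes with a localized one. We show that on an elongated domain no minimizer can be intermediate between the two.

Fix $m>1$, so that $1<q<2$. Under the dilation $\rho\mapsto t^{-2}\rho(\cdot/t)$, the functional $B$ is unchanged and $A$ is multiplied by $t^{-2/m}$. Dilations thus only rescale $\kappa$, and we may assume that $\Omega$ has inradius one. Then $\Omega$ contains a unit disc and, by Blaschke's inequality, lies in a strip of width three. Set $\kappa_1=32\pi$.

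\begin{lemma}\label{gap}
There are $b,K>0$, depending only on $m$, such that if $|\Omega|\ge K$ the minimizers of \eqref{plasma} satisfy
\begin{itemize}
\item[i)] $B(\rho)\ne b$ for every $\kappa\in[0,\kappa_1]$;
\item[ii)] $B(\rho)<b$ for $\kappa=0$;
\item[iii)] $B(\rho)>b$ for $\kappa=\kappa_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The Poincar\'e inequality in the strip and the Sobolev inequality in $\R^2$ give $\|\varphi\|_{m+1}\le C\|\nabla\varphi\|_2$ on $H^1_0(\Omega)$, with $C=C(m)$. Therefore
\[
B(\rho)\le\|\rho\|_q\|G\rho\|_{m+1}\le C\|\rho\|_q\,B(\rho)^{1/2},
\]
that is, $A(\rho)\ge c_0B(\rho)^{q/2}$ with $c_0=c_0(m)>0$. Comparing a minimizer with the constant density $1/|\Omega|$, we get
\begin{equation}\label{dich}
c_0B(\rho)^{q/2}\le A(\rho)\le|\Omega|^{-1/m}+\kappa B(\rho).
\end{equation}
Since $q/2<1$, we can choose first $b\in(0,2/\kappa_1)$ and then $K$ so that
\[
\kappa_1b<\tfrac12c_0b^{q/2},\qquad K^{-1/m}<\tfrac12c_0b^{q/2}.
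\]
With these choices, \eqref{dich} gives i) and ii).

For iii), let $\rho_0$ be equal to $1/\pi$ on a unit disc contained in $\Omega$, and zero elsewhere. Then $A(\rho_0)\le1$. By the maximum principle, $B(\rho_0)$ is at least its value on the disc, which is $1/(8\pi)$. So for $\kappa=\kappa_1$ the minimum in \eqref{plasma} is at most $-1$. Every minimizer then has $B(\rho)\ge2/\kappa_1>b$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm6}]
Let $|\Omega|\ge K$. Let $I_-$ be the set of $\kappa\in[0,\kappa_1]$ for which some minimizer has $B\le b$, and $I_+$ the set of those for which some minimizer has $B\ge b$. By Lemma \ref{comp}, these sets are closed and cover $[0,\kappa_1]$. By Lemma \ref{gap}, both are nonempty and $0\notin I_+$. So they have a common point $\kappa>0$, and for this $\kappa$ there are minimizers $\rho_-$ and $\rho_+$ with
\[
B(\rho_-)<b<B(\rho_+).
\]
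If $e$ denotes the minimum in \eqref{plasma}, then \eqref{gamma} becomes
\[
\gamma=qe-\kappa\Big(1-\frac q2\Big)B(\rho).
\]
Since $q<2$, the multipliers of $\rho_-$ and $\rho_+$ are different.
\end{proof}

\appendix
\section{Appendix}

We prove the geometric fact used in Section \ref{rigid}. It is a form, valid for arbitrary convex curves, of the choice of a centre of dilation made in \cite{Lin}.

\begin{lemma}\label{field}
Let $N=2$ and $\theta_1\le\theta_2\le\theta_1+2\pi$. There is a field $X(x)=cx+b$, with $c\in\R$ and $b\in\R^2$, such that $X\cdot\nu\ge0$ at $x(\theta)$ for a.e. $\theta\in(\theta_1,\theta_2)$, and $X\cdot\nu\le0$ at $x(\theta)$ for a.e. $\theta\in(\theta_2,\theta_1+2\pi)$. Moreover, $X\cdot\nu\ne0$ a.e. on some open arc of $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $e_\beta=(\cos\beta,\sin\beta)$ and $H(\beta)=\sup_{x\in\Omega}x\cdot e_\beta>0$. By convexity there is a nondecreasing function $\beta(\theta)$, with $\beta(\theta+2\pi)=\beta(\theta)+2\pi$, such that $e_{\beta(\theta)}$ is an outer normal at $x(\theta)$. Set $\beta_i=\beta(\theta_i)$, so that $\beta_1\le\beta_2\le\beta_1+2\pi$.

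The curve $n(\beta)=e_\beta/H(\beta)$ is the boundary of the polar body of $\Omega$, which is convex. Hence there is a nonzero affine function $L(\xi)=c+b\cdot\xi$ such that
\[
L(n(\beta))\ge0\ \text{ on }[\beta_1,\beta_2],\qquad L(n(\beta))\le0\ \text{ on }[\beta_2,\beta_1+2\pi].
\]
Indeed, if $n(\beta_1)\ne n(\beta_2)$, we take $L$ vanishing on the line through these two points. If they coincide, we take $L$ vanishing on a supporting line at that point. In both cases the sign of $L$ is then chosen as required.

For $X(x)=cx+b$ we have, at a.e. point $x(\theta)$,
\[
X\cdot\nu=H(\beta(\theta))\,L\big(n(\beta(\theta))\big),
\]
which gives the two inequalities.

Suppose that $X\cdot\nu=0$ a.e. on $\partial\Omega$. Then $2c|\Omega|=\int_{\partial\Omega}X\cdot\nu=0$, so $c=0$. Next $|b|^2|\Omega|=\int_{\partial\Omega}(b\cdot x)(b\cdot\nu)=0$, so $b=0$. This is impossible, as $L\ne0$. Therefore $L(n(\beta(\theta)))\ne0$ at some continuity point of $\beta$, and hence on an interval around it.
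\end{proof}

\end{document}
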